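\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof:}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}
\newenvironment{proofof}[1]{\vspace{1ex}\noindent{\bf Proof of #1:}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Pee}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\frag}{frag}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the logical limit laws\\ for addable minor-closed classes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gcal$ be a proper minor-closed class of graphs that is addable.
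Heinig, M\"uller, Noy and Taraz showed that monadic second order logic has a zero-one law on the connected
graphs of $\Gcal$, and a convergence law on all of $\Gcal$.
We give a short, elementary proof of both laws.
Apart from textbook facts it quotes only that $\Gcal$ has at most $D^n n!$ graphs on $n$ labelled vertices, for some constant $D$.
The main tool is an exact formula for the first two moments of the number of pendant copies of a fixed graph.
Applied to a single vertex, it shows that the number of connected graphs grows smoothly.
Applied again, it shows that every connected graph of $\Gcal$ has a pendant copy with high probability.
The logical part is one induction on formulas and uses no games.

\vspace{1ex}

{\em Keywords:} zero-one laws, monadic second order logic, minor-closed classes, second moment method.
\end{abstract}

\section{Introduction}

A logical limit law describes how the probability that a random graph on $n$ vertices satisfies a fixed sentence
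behaves as $n\to\infty$. The {\em convergence law} holds for a language if this probability has a limit for each of
its sentences, and the {\em zero-one law} holds if in addition every such limit is $0$ or $1$.
In first order logic one speaks about equality and adjacency, and quantifies over vertices.
In {\em monadic second order logic} (MSO) one may also quantify over sets of vertices.

For the uniform random graph on $[n]:=\{1,\dots,n\}$, the first order zero-one law goes back to
Glebskii et al.~\cite{Glebskii} and Fagin~\cite{Fagin}, while Kaufmann and Shelah~\cite{KS} showed that in MSO even
convergence fails. On the other hand, McColm~\cite{McColm} proved the MSO-zero-one law for random labelled trees.
Heinig, M\"uller, Noy and Taraz~\cite{HMNT} extended this to a large family of classes, which includes planar graphs
and graphs of bounded tree-width.

A class $\Gcal$ is {\em minor-closed} if it contains all minors of its members.
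It is {\em addable} if a graph belongs to $\Gcal$ precisely when each of its components does, and joining two components
of a member by an edge always gives another member.
We call $\Gcal$ {\em proper} if it contains the one-vertex graph but does not contain all graphs.
We write $\Ccal$ for the connected members of $\Gcal$, and $\Gcal_n,\Ccal_n$ for the members of $\Gcal,\Ccal$ with vertex
set $[n]$. The symbol $\in_u$ indicates a uniformly random choice.

\begin{theorem}[\cite{HMNT}]\label{thm:01}
If $\Gcal$ is a proper, addable, minor-closed class, then the MSO-zero-one law holds for $C_n\in_u\Ccal_n$.
\end{theorem}

\begin{theorem}[\cite{HMNT}]\label{thm:conv}
If $\Gcal$ is a proper, addable, minor-closed class, then the MSO-convergence law holds for $G_n\in_u\Gcal_n$.
\end{theorem}

\noindent
(Properness is left implicit in the statements in~\cite{HMNT}. By~\cite{KS}, both fail for the class of all graphs.)

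The two theorems were found independently by Dawar and Kopczy\'nski~\cite{DK}.
Following McColm, both papers use Ehrenfeucht-Fra\"{\i}ss\'e games to construct a graph whose presence as a pendant
subgraph decides a given sentence. Both then rely on a substantial theory of random graphs from addable classes.
The zero-one law uses the pendant appearances theorem of McDiarmid, Steger and Welsh~\cite{MSW05,MSW06}
(see also~\cite{McD09}), together with an estimate for the probability of being connected.
The convergence law uses the limiting distribution of the small components, and this rests on {\em smoothness}, the
convergence of $n|\Gcal_{n-1}|/|\Gcal_n|$ or of its analogue for $\Ccal$.
McDiarmid~\cite{McD09,McD22} proved smoothness by studying $2$-cores, building on the composition method of Bender, Canfield
and Richmond~\cite{BCR}. Stufler~\cite{Stufler} gave another proof, through simply generated trees and subexponential sequences.

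Here we keep McColm's plan, but prove both theorems without quoting any of this theory.
The key observation is that the number of leaves of $C_n$ has nonnegative variance.
In terms of $r_n:=(n-1)|\Ccal_{n-1}|/|\Ccal_n|$, this gives
\[ r_n\le r_{n-1}+\frac1n . \]
The geometric means of $(r_n)$ converge by supermultiplicativity, and a sequence that can only rise this slowly must then
converge itself. This is smoothness. Once it is known, the same two moments, now for an arbitrary pendant graph in place of a leaf,
give pendant copies by Chebyshev's inequality, directly in the connected graph $C_n$.
On the logical side, a single induction on formulas replaces the games, the finiteness of the number of types,
and the separate lemmas on gluing, on repeated copies and on disjoint unions.
The only result we take from the literature is the counting bound in Theorem~\ref{thm:small}, on which the
earlier proofs depend as well.

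Several of the ingredients have a history.
Obtaining a ratio limit from a growth constant and a Cauchy-Schwarz inequality is Kesten's method for self-avoiding
walks~\cite{Kesten}. He needs a pattern theorem as input, whereas here the order is reversed: leaves give the
inequality for free, and the pattern theorem is a consequence. We are not aware of an earlier use of this shortcut.
The supermultiplicativity argument is from~\cite{MSW05}, and the steps leading from smoothness to pendant copies and to the small
components follow McDiarmid~\cite{McD09,McD13}.
Treating quantifiers by a power set construction goes back to B\"uchi~\cite{Buchi} and, for graphs, to Courcelle~\cite{Courcelle}.
Lemma~\ref{lem:power} is a standard fact on semigroups. It is the algebraic form of the pigeonhole arguments
in~\cite{Compton,DK,HMNT}.

Section~\ref{sec:prelim} contains the preliminaries, and Section~\ref{sec:pendant} the moment argument.
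Theorems~\ref{thm:01} and~\ref{thm:conv} are proved in Section~\ref{sec:laws}, and we close with some remarks in Section~\ref{sec:disc}.

\section{Notation and preliminaries}\label{sec:prelim}

Graphs are finite and simple, $G\cup F$ is a disjoint union, and w.h.p.\ means with probability tending to one.
A {\em rooted} graph has one distinguished vertex, which isomorphisms must respect.
In particular, $\aut(H)$ counts the automorphisms of a rooted graph $H$ that fix the root.
If $H$ is rooted and connected, a {\em pendant copy} of $H$ in $G$ is a set $W\subseteq V(G)$ such that exactly one edge of $G$
leaves $W$, and $G[W]$, rooted at the end of that edge in $W$, is isomorphic to $H$.

\subsection{Logical preliminaries}

We use the usual presentation of MSO in which all variables stand for sets of vertices.
The atomic formulas are $X\subseteq Y$ and $X\sim Y$, the latter saying that some vertex of $X$ is adjacent to some vertex of $Y$.
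Formulas are built from these with $\neg$, $\wedge$ and $\exists$.
No expressive power is lost: a vertex can be represented by a singleton, and the singletons are definable as the sets with exactly two subsets.

A {\em threshold monoid} is a finite commutative monoid $M$ for which there is an integer $t\ge1$, called a {\em threshold}, such that
$x^{t+1}=x^t$ for all $x\in M$. (These are the finite commutative aperiodic monoids.)
An example is $(\{0,1\},\max)$, and the direct product of two threshold monoids is clearly another.

\begin{lemma}\label{lem:power}
If $M$ is a threshold monoid, then so is its power set $2^M$, with the product $ST:=\{xy: x\in S,\ y\in T\}$.
\end{lemma}

\begin{proof}
Clearly $2^M$ is a finite commutative monoid. Let $t$ be a threshold for $M$, let $u:=t|M|$ and let $S\subseteq M$.
In a product of $u$ elements of $S$ some element occurs at least $t$ times, so it can be repeated once more without changing the value.
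In a product of $u+1$ elements some element occurs at least $t+1$ times, so one occurrence can be dropped.
Hence $S^{u+1}=S^u$.
\end{proof}

\subsection{Preliminaries on minor-closed classes}

From now on $\Gcal$ is a fixed proper, addable, minor-closed class. We set
\[ g_n:=|\Gcal_n|,\qquad c_n:=|\Ccal_n|,\qquad a_n:=\frac{c_n}{(n-1)!}\qquad(n\ge1), \]
and $g_0:=1$, which accounts for the graph without vertices.
Thus $n!\,a_n$ is the number of rooted graphs from $\Ccal$ on $[n]$. Since $\Gcal$ contains all trees, $a_n>0$.
We need the following bound of Norine, Seymour, Thomas and Wollan.

\begin{theorem}[\cite{NSTW}]\label{thm:small}
For each minor-closed class other than the class of all graphs there is a constant $D$ such that, for all $n$,
the class has at most $D^n n!$ members with vertex set $[n]$.
\end{theorem}

\begin{lemma}\label{lem:growth}
There is a constant $0<\rho<\infty$ such that $a_n^{1/n}\to1/\rho$.
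\end{lemma}

\begin{proof}
There are $(m+n)!\,a_ma_n$ ways to split $[m+n]$ into a first part of size $m$ and a second of size $n$, and to put a rooted graph
from $\Ccal$ on each. Joining the first root to the second gives a graph in $\Ccal_{m+n}$ with one oriented bridge, from which all
choices can be recovered. A graph on $m+n$ vertices has fewer than $m+n$ bridges, so
\[ (m+n)!\,a_ma_n\le 2(m+n)\,c_{m+n}=2\,(m+n)!\,a_{m+n}. \]
Thus $(a_n/2)$ is supermultiplicative. By Fekete's lemma $a_n^{1/n}$ tends to $\sup_n (a_n/2)^{1/n}>0$,
and this is finite by Theorem~\ref{thm:small}.
\end{proof}

\section{Pendant copies and smoothness}\label{sec:pendant}

The aim of this section is the following form of the pendant appearances theorem.

\begin{theorem}\label{thm:pendant}
For each fixed rooted graph $H$ from $\Ccal$, w.h.p.\ $C_n$ has a pendant copy of $H$.
\end{theorem}

We begin with the moment formula, which will be applied twice.

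\begin{lemma}\label{lem:moments}
Let $H$ be a rooted graph from $\Ccal$ on $h$ vertices, let $\alpha:=1/\aut(H)$, and let $Y_n$ be the number of pendant copies of $H$ in $C_n$.
For $n>2h$ we have
\[ \Ee Y_n=\alpha\, n\,\frac{a_{n-h}}{a_n},\qquad\qquad \Ee\big[Y_n(Y_n-1)\big]=\alpha^2\, n(n-2h)\,\frac{a_{n-2h}}{a_n}. \]
\end{lemma}

\begin{proof}
Let $j\in\{1,2\}$ and $k:=n-jh$. We count the graphs $G\in\Ccal_n$ equipped with a list $W_1,\dots,W_j$ of distinct pendant copies of $H$.

Given such a list, take a spanning tree of $G$ and root it at a vertex outside all the $W_i$, which is possible as $n>2h$.
Exactly one tree edge leaves $W_i$, so $W_i$ consists of a vertex and all its descendants.
Two distinct sets of this kind that have the same size are disjoint.
So the $W_i$ are disjoint, and deleting them leaves a connected graph on $k$ vertices, which lies in $\Ccal$.
Each $W_i$ is attached to this graph, since an edge between $W_1$ and $W_2$ would make $W_1\cup W_2$ a component of $G$.

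Hence each object to be counted arises exactly once as follows.
Choose a list of $j$ disjoint rooted copies of $H$ with vertices in $[n]$, in one of $\alpha^j n!/k!$ ways.
Choose a graph from $\Ccal$ on the other $k$ vertices, and join the root of each copy to one of these $k$ vertices.
By addability, all such choices give a graph in $\Ccal_n$. The total is therefore
\[ \alpha^j\,\frac{n!}{k!}\,c_k\,k^j=\alpha^j\,n!\,k^{j-1}a_k, \]
and it remains to divide by $c_n=(n-1)!\,a_n$.
\end{proof}

\begin{lemma}\label{lem:smooth}
The ratios $r_n=a_{n-1}/a_n$ tend to $\rho$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:moments} to the one-vertex graph, so that $Y_n$ counts leaves. For $n\ge3$ we get
\[ (nr_n)^2=(\Ee Y_n)^2\le\Ee\big[Y_n^2\big]\le n^2r_nr_{n-1}+nr_n, \]
and dividing by $n^2r_n$ gives $r_n\le r_{n-1}+1/n$.

Let $2\le m<n$ and $\delta:=(n-m)/m$. By the inequality just proved, each of $r_{m+1},\dots,r_n$ is at least $r_n-\delta$ and at
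most $r_m+\delta$. The same then holds for their geometric mean:
\[ r_n-\delta\;\le\;\left(\frac{a_m}{a_n}\right)^{1/(n-m)}\le\; r_m+\delta. \]
Fix $\eps>0$. If $m,n\to\infty$ with $n/m\to1+\eps$, then $\delta\to\eps$, and the middle term tends to $\rho$ because
$a_n=\rho^{-n}e^{o(n)}$ by Lemma~\ref{lem:growth}.
Taking $m=\lfloor n/(1+\eps)\rfloor$ we find $\limsup_n r_n\le\rho+\eps$, and taking $n=\lceil(1+\eps)m\rceil$ we find
$\liminf_m r_m\ge\rho-\eps$. As $\eps$ was arbitrary, the lemma follows.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:pendant}}
By Lemma~\ref{lem:smooth}, $a_{n-k}/a_n\to\rho^k$ for every fixed $k$.
So Lemma~\ref{lem:moments} gives $\Ee Y_n\sim\alpha\rho^hn$ and $\Ee[Y_n^2]\sim(\alpha\rho^hn)^2$.
By Chebyshev's inequality, $\Pee(Y_n=0)\le\Var(Y_n)/(\Ee Y_n)^2\to0$.
\end{proofof}

\section{The logical limit laws}\label{sec:laws}

\subsection{The MSO-zero-one law}

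All the logic needed for the two laws is contained in the next statement, a version of the universal graph constructions
of~\cite{McColm,HMNT,DK}.

\begin{theorem}\label{thm:Z}
For every MSO-sentence $\varphi$ there is a rooted graph $Z$ from $\Ccal$ such that, whenever $G\in\Ccal$ has a pendant copy of $Z$ and
$F$ is any graph (possibly without vertices),
\[ G\cup F\models\varphi\quad\text{if and only if}\quad Z\cup F\models\varphi. \]
\end{theorem}

The proof is by way of formulas with free variables, for which we need some notation.
For $m\ge0$ and $\sigma\in\{0,1\}^m$, let $\Rcal_\sigma$ be the set of all rooted graphs, connected or not, equipped with vertex sets
$X_1,\dots,X_m$ such that the root lies in $X_i$ exactly when $\sigma_i=1$. We take these objects up to isomorphism.
For $A,B\in\Rcal_\sigma$, the product $AB\in\Rcal_\sigma$ is obtained from disjoint copies of $A$ and $B$ by identifying the roots and
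taking unions of corresponding sets. This product is associative and commutative.
A map $f$ from $\Rcal_\sigma$ to a monoid is {\em multiplicative} if $f(AB)=f(A)f(B)$ for all $A,B$.

\begin{lemma}\label{lem:recog}
Let $\varphi$ be a formula with free variables among $X_1,\dots,X_m$ and let $\sigma\in\{0,1\}^m$.
There is a multiplicative map $f$ from $\Rcal_\sigma$ to a threshold monoid such that $f(A)$ determines whether $A\models\varphi$.
\end{lemma}

\begin{proof}
We use induction on the length of $\varphi$, for all $m$ and $\sigma$ at once.

The statement $X_i\not\subseteq X_j$ is witnessed by a single vertex, and $X_i\sim X_j$ by a single edge.
So each of them holds in $AB$ if and only if it holds in $A$ or in $B$. (Here we use that the two roots lie in the same sets.)
Their indicator functions, with values in $(\{0,1\},\max)$, thus take care of the atomic formulas.
For a negation we keep the same map, and for a conjunction we take the pair of the two maps.

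Finally, let $\varphi=\exists X_{m+1}:\psi$, after renaming variables if needed.
For $b\in\{0,1\}$, let $f_b:\Rcal_{(\sigma,b)}\to M_b$ be a map that works for $\psi$, and define $\hat f_b:\Rcal_\sigma\to2^{M_b}$ by
\[ \hat f_b(A):=\big\{f_b(A,X)\;:\;X\subseteq V(A),\ (A,X)\in\Rcal_{(\sigma,b)}\big\}. \]
Once $b$ has fixed whether the root is included, choosing a subset of $V(AB)$ amounts to choosing subsets of $V(A)$ and $V(B)$
independently. Hence $\hat f_b(AB)=\hat f_b(A)\hat f_b(B)$.
Moreover $A\models\varphi$ if and only if, for some $b$, the set $\hat f_b(A)$ contains a value of $f_b$ for which $\psi$ holds.
So $f:=(\hat f_0,\hat f_1)$ works for $\varphi$, as $2^{M_0}\times2^{M_1}$ is a threshold monoid by Lemma~\ref{lem:power}.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:Z}}
Apply Lemma~\ref{lem:recog} with $m=0$ to get a map $f$ from rooted graphs to a monoid with threshold $t$.
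Choose rooted graphs $H_1,\dots,H_\ell$ from $\Ccal$ that realise all of the finitely many values taken by $f$ on rooted graphs from $\Ccal$, and set
\[ Z:=H_1^t\cdots H_\ell^t. \]
Identifying two roots is the same as joining them by an edge and contracting that edge, so $Z$ is in $\Ccal$.
Since $f(H_i)^{t+1}=f(H_i)^t$ for all $i$, we have $f(Z)f(H)=f(Z)$ for every rooted graph $H$ from $\Ccal$.

Suppose $G\in\Ccal$ has a pendant copy of $Z$, and root $G$ at the root of this copy.
Then $G=ZH$, where $H$ is obtained from $G$ by contracting the copy to its root, and so is in $\Ccal$.
Let $F'$ be $F$ together with a new isolated vertex as the root. Then
\[ f(G\cup F)=f(Z)f(H)f(F')=f(Z)f(F')=f(Z\cup F), \]
so the two graphs agree on $\varphi$.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:01}}
Given $\varphi$, take $Z$ from Theorem~\ref{thm:Z}. By Theorem~\ref{thm:pendant}, w.h.p.\ $C_n$ has a pendant copy of $Z$.
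Therefore $\Pee(C_n\models\varphi)$ tends to $1$ if $Z\models\varphi$, and to $0$ otherwise.
\end{proofof}

\subsection{The MSO-convergence law}

We obtain Theorem~\ref{thm:conv} together with a formula for the limit. Write $G(z):=\sum_{k\ge0}g_kz^k/k!$.

\begin{theorem}\label{thm:convdetail}
Let $\varphi$ and $Z$ be as in Theorem~\ref{thm:Z}, and let $s_k$ be the number of graphs $F\in\Gcal_k$ with $Z\cup F\models\varphi$.
Then $G(\rho)<\infty$ and
\[ \lim_{n\to\infty}\Pee(G_n\models\varphi)=\frac1{G(\rho)}\sum_{k\ge0}s_k\frac{\rho^k}{k!}. \]
\end{theorem}

\noindent
(This is the labelled form of the Boltzmann-Poisson expression in~\cite{HMNT}.)
Let $\frag(G)$ be the number of vertices outside a largest component of $G$.
The following bound and its proof are McDiarmid's (see~\cite{McD09,McD13}).

\begin{lemma}\label{lem:frag}
For all $n\ge1$ we have $\Ee\frag(G_n)<2$.
\end{lemma}

\begin{proof}
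For each vertex of $G\in\Gcal_n$, at least $\frag(G)$ vertices lie outside its component.
So there are at least $n\frag(G)/2$ ways to add an edge between two components.
Each gives a graph in $\Gcal_n$ with a marked bridge, from which $G$ and the added edge can be recovered.
Hence $\sum_{G\in\Gcal_n}n\frag(G)/2\le(n-1)g_n$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:convdetail}}
Put $p_n:=c_n/g_n\le1$, fix $k\ge0$ and let $n>2k$.
A graph in $\Gcal_n$ with $\frag=k$ is specified by a $k$-subset of $[n]$, a graph $F$ from $\Gcal$ on this subset, and a graph from
$\Ccal$ on the other $n-k$ vertices. By Theorem~\ref{thm:pendant}, all but $o(c_{n-k})$ choices of the last graph have a pendant copy of $Z$.
For these choices, $\varphi$ holds exactly when $Z\cup F\models\varphi$. By Lemma~\ref{lem:smooth},
\[ \binom nk\frac{c_{n-k}}{c_n}=\frac1{k!}\cdot\frac n{n-k}\cdot\frac{a_{n-k}}{a_n}\;\longrightarrow\;\frac{\rho^k}{k!}, \]
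and so
\[ \Pee\big(G_n\models\varphi,\ \frag(G_n)=k\big)=\binom nk\frac{c_{n-k}}{g_n}\,\big(s_k+o(1)\big)=p_n\,s_k\frac{\rho^k}{k!}+o(1). \]
By Lemma~\ref{lem:frag} and Markov's inequality, $\Pee(\frag(G_n)\ge K)\le2/K$ for every integer $K\ge1$. Summing over $k<K$ we get
\begin{equation}\label{eq:trunc}
\limsup_{n\to\infty}\Big|\,\Pee(G_n\models\varphi)-p_n\sum_{k<K}s_k\frac{\rho^k}{k!}\,\Big|\le\frac2K.
\end{equation}

We first apply~\eqref{eq:trunc} to a sentence that is always true. Writing $S_K:=\sum_{k<K}g_k\rho^k/k!\ge1$, we find
$\limsup_n|1/S_K-p_n|\le2/(KS_K)$.
Letting $K\to\infty$ shows that $p_n\to1/G(\rho)$, where $1/\infty=0$.
Taking $K=3$ shows that this limit is at least $1/(3S_3)>0$, so $G(\rho)<\infty$.
For general $\varphi$ we have $s_k\le g_k$, and the theorem follows by letting $K\to\infty$ in~\eqref{eq:trunc}.
\end{proofof}

\section{Discussion and further work}\label{sec:disc}

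{\bf Smoothness of other classes.}
The proof of Lemma~\ref{lem:smooth} applies to any class of connected graphs that is closed under adding and deleting leaves,
and for which $a_n^{1/n}$ has a finite, positive limit.
Results of this kind are obtained in~\cite{McD22} by means of $2$-cores.

\medskip
{\bf Quantifying over sets of edges.}
One may let the variables range over subsets of $V(G)\cup E(G)$, and replace $X\sim Y$ by ``some vertex in $X$ is an end of some edge in $Y$''.
This statement is again witnessed within one factor of a product.
So Lemma~\ref{lem:recog}, and with it both laws, hold for this language with the same proofs.

\medskip
{\bf Unlabelled graphs.}
It is conjectured in~\cite{HMNT} that both laws remain true when one samples isomorphism classes uniformly.
Theorem~\ref{thm:Z} does not involve labels, but the exact count in Lemma~\ref{lem:moments} does, and our argument does not settle the conjecture.
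It would be interesting to know whether the unlabelled counts satisfy an inequality like $r_n\le r_{n-1}+O(1/n)$.

\end{document}
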